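# A short proof of the convergence of scalar curvature along the collapsing Kähler–Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Kähler manifold with semiample canonical bundle and Kodaira dimension $0<m<\dim X$. Jian proved that the scalar curvature of the normalized Kähler–Ricci flow converges to $-m$ away from the singular fibres, exponentially fast if there are none. We derive this from the uniform convergence of the Kähler potentials and the Schwarz lemma. The core is a single maximum principle argument. We use no convergence of the metrics, no estimate for the metrics along the fibres, and no prior upper bound for the scalar curvature.

## 1. Introduction

Let $(X^n,\omega_0)$ be a compact Kähler manifold with $K_X$ semiample and $0<m:=\operatorname{Kod}(X)<n$. Let $f:X\to B\subset\mathbb{CP}^N$ be the map onto the canonical model given by $|\ell K_X|$, with $\ell$ sufficiently divisible. Let $S'$ be the union of the singular set of $B$ and the critical values of $f$, and put $S=f^{-1}(S')$. The flow

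$$\partial_t\omega=-\operatorname{Ric}(\omega)-\omega,\qquad \omega(0)=\omega_0,$$

exists for all $t\ge0$. We write $R=\operatorname{tr}_\omega\operatorname{Ric}(\omega)$.

**Theorem 1.** *As $t\to\infty$, $R\to-m$ uniformly on compact subsets of $X\setminus S$. If $S=\emptyset$, then for every $0<\eta<1/10$ there is $C=C(X,\omega_0,\eta)$ such that*

$$|R+m|\le Ce^{-\eta t}\quad\text{on }X\times[0,\infty).$$

This is the main theorem of Jian [J], where $\eta>0$ is an unspecified constant depending on $(X,\omega_0)$.

### The results we quote

We use the setup of Song and Tian [ST1, ST2] and omit $f^*$ from the notation. Put $\chi=\ell^{-1}\omega_{\rm FS}$, and fix a smooth volume form $\Omega$ on $X$ with $i\partial\bar\partial\log\Omega=\chi$. Then $\omega=e^{-t}\omega_0+(1-e^{-t})\chi+i\partial\bar\partial\varphi$, where

$$\dot\varphi+\varphi=\log\frac{e^{(n-m)t}\omega^n}{\Omega},\qquad\varphi(0)=0.\tag{1}$$

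Let $\omega_{\rm SRF}=\omega_0+i\partial\bar\partial\rho$ be the semi-Ricci-flat form on $X\setminus S$. It restricts to a Ricci-flat Kähler metric on each fibre. Song and Tian construct a bounded $\chi$-plurisubharmonic function $v$ on $B$, smooth on $B\setminus S'$, such that $\omega_B=\chi+i\partial\bar\partial v$ is Kähler there and

$$\binom nm\,\omega_B^m\wedge\omega_{\rm SRF}^{n-m}=e^v\,\Omega\quad\text{on }X\setminus S.\tag{2}$$

We quote only two estimates, both due to Song and Tian.

- **(A) Convergence of potentials** [ST2, Proposition 5.4]; see also [HLT, §1.2]. As $t\to\infty$, $\varphi\to v$ uniformly on compact subsets of $X\setminus S$.
- **(B) Schwarz lemma** [ST3, Proposition 2.2]. We have $\operatorname{tr}_\omega\chi\le C$ on $X\times[0,\infty)$. We need this only over compact subsets of $X\setminus S$.

### Previous work

Song and Tian [ST3] proved that $R$ is uniformly bounded. Fong and Zhang [FZ] proved two-sided bounds for the collapsing metrics. Tosatti, Weinkove and Yang [TWY], using a Calabi-type third-order estimate on the fibres, showed that

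$$\big|\,\omega-e^{-t}\omega_{\rm SRF}-(1-e^{-t})\omega_B\big|_\omega\to0$$

locally uniformly on $X\setminus S$.

Jian's proof starts from these results and the formula $R=-\operatorname{tr}_\omega\omega_B-\Delta u$, where $u=\dot\varphi+\varphi-v$. He first shows that $\operatorname{tr}_\omega\omega_B\to m$ and $|\omega_B|^2_\omega\to m$. He then proves $|\nabla u|\to0$ and $\Delta u\to0$ by two successive maximum principle arguments, applied to quotients with specially constructed time-dependent denominators.

Stronger conclusions are now known, by longer arguments. Hein, Lee and Tosatti [HLT] prove that $|\operatorname{Ric}+\omega_B|_\omega\to0$ locally on $X\setminus S$, through an asymptotic expansion that builds on [FZ, ST3, TWY]. A recent preprint of L. Zhang and Z. Zhang [ZZ] obtains $R\to-m$ uniformly on all of $X$, using Jian's theorem as an input.

### What is new

We deduce Theorem 1 from the following local estimate, which to our knowledge is new. Fix a compact set $K'$ and an open set $U'$ with $K'\subset U'\Subset B\setminus S'$. Put $K=f^{-1}(K')$ and $U=f^{-1}(U')$.

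**Theorem 2.** *There are $C,\delta_0>0$, depending only on $X,\omega_0,K',U'$, with the following property. If $t_0\ge2$, $0<\delta\le\delta_0$, and $|\varphi-v|\le\delta$ on $\overline U\times[t_0-2,t_0+1]$, then*

$$|R+m|\le C\delta^{1/10}\quad\text{on }K\times\{t_0\}.$$

The proof does not use the metric estimates of [FZ, TWY], the gradient and curvature bounds of [ST3], or any result of [J]. In particular, we never need to know that $\operatorname{tr}_\omega\omega_B$ converges.

The idea is to use $R+m=-\partial_tu$ instead. For a large constant $\lambda$, this identity makes $R+m+\lambda u$ satisfy a heat equation with damping coefficient $\lambda$. The source term is absorbed by the Bochner formula, and the damping gives $|R+m|\le C/\lambda$.

The other devices are known. Absorbing $|\operatorname{Ric}|^2$ by the Bochner formula for a Ricci potential goes back to Perelman [SeT], and to Song and Tian in this setting. A large multiple of $u$ is used in [TWY] to bound $\operatorname{tr}_\omega\omega_B-m$ from above. The weight on $|\nabla u|^2$ below is Bernstein's classical trick, and the squared trace and the cutoff are used as in [J].

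## 2. Standard formulas

Throughout, $C$ and $c$ denote positive constants that depend only on $X,\omega_0,K',U'$ and may change from line to line. **They never depend on $t_0$, $\delta$ or $\lambda$.**

Norms and derivatives are taken with respect to $\omega(t)$. We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $\Box=\partial_t-\Delta$. For real functions $a,b$ we write $\langle\nabla a,\nabla b\rangle=\operatorname{Re}(g^{i\bar j}a_ib_{\bar j})$, so that

$$\Box(ab)=a\,\Box b+b\,\Box a-2\langle\nabla a,\nabla b\rangle.$$

On $X\setminus S$ put

$$u=\dot\varphi+\varphi-v,\qquad T=\operatorname{tr}_\omega\omega_B,\qquad H=\big(|\nabla\nabla u|^2+|\nabla\bar\nabla u|^2\big)^{1/2}.$$

Applying $\partial_t$ and $i\partial\bar\partial$ to (1) gives

$$\partial_tu=-(R+m),\qquad \operatorname{Ric}=-i\partial\bar\partial u-\omega_B,\qquad\text{hence}\quad\Box u=T-m.\tag{3}$$

The evolution equation of the scalar curvature and the Bochner formula read

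$$\Box R=|\operatorname{Ric}|^2+R,\qquad \Box|\nabla u|^2=|\nabla u|^2-H^2+2\langle\nabla T,\nabla u\rangle.\tag{4}$$

On $\overline{U'}$ we have $\omega_B\le C\chi$. So (B) gives $|\omega_B|\le T\le C$ on $\overline U\times[0,\infty)$. By (3), on this set,

$$|\operatorname{Ric}|\le H+C,\qquad |R|\le C(1+H),\qquad|\Delta u|\le\sqrt n\,H.\tag{5}$$

Finally, $\omega_B$ has bounded curvature on $\overline{U'}$. The parabolic Chern–Lu formula for the holomorphic map $f$ (see [ST1, §4]) therefore gives $\Box T\le T+CT^2\le C$. Hence, on $\overline U\times[0,\infty)$,

$$\Box(T^2)\le C-2|\nabla T|^2.\tag{6}$$

## 3. The maximum principle argument

**Proposition 3.** *Let $\lambda\ge5$ and $t_0\ge1$. If $|u|\le\lambda^{-5}$ on $\overline U\times[t_0-1,t_0]$, then $|R+m|\le C/\lambda$ on $K\times\{t_0\}$.*

*Proof.* We work on $\overline U\times[t_0-1,t_0]$. Put $a=1+\lambda^8u^2$ and $Y=\lambda^5|\nabla u|^2$, and define

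$$F=R+m+\lambda u,\qquad G=\lambda^2a|\nabla u|^2+\lambda^{-1}T^2 .$$

Since $1\le a\le2$ and $T\le C$, and by (5),

$$|F|\le C(1+H),\qquad 0\le\lambda G\le 2Y+C.\tag{7}$$

We will show that $G\pm F\le C/\lambda$ on $K\times\{t_0\}$.

**Step 1: the function $F$.** By (3), the terms $\lambda(R+m)$ and $\lambda\,\partial_tu$ cancel in $(\Box+\lambda)F$. This leaves

$$(\Box+\lambda)F=|\operatorname{Ric}|^2+R-\lambda\Delta u+\lambda^2u.$$

By (5),

$$|(\Box+\lambda)F|\le 2H^2+C\lambda H+C.\tag{8}$$

**Step 2: the function $G$.** From $|u|\le\lambda^{-5}$ and (3),

$$|\nabla a|\le2\lambda^3|\nabla u|,\qquad \Box a=2\lambda^8u\,(T-m)-2\lambda^8|\nabla u|^2\le\lambda^3(C-2Y).$$

Also $\big|\nabla|\nabla u|^2\big|\le\sqrt2\,|\nabla u|\,H$. Using (4), we estimate the three terms in the product rule for $\Box(\lambda^2a|\nabla u|^2)$:

$$
\begin{aligned}
\lambda^2a\,\Box|\nabla u|^2&\le-\lambda^2H^2+2Y+4\lambda^2|\nabla T||\nabla u|\\
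&\le-\lambda^2H^2+4Y+2\lambda^{-1}|\nabla T|^2,\\[2pt]
\lambda^2|\nabla u|^2\,\Box a&\le CY-2Y^2,\\[2pt]
-2\lambda^2\langle\nabla a,\nabla|\nabla u|^2\rangle&\le4\sqrt2\,YH\le Y^2+8H^2.
\end{aligned}
$$

Add these to $\lambda^{-1}$ times (6) and to the upper bound for $\lambda G$ in (7). The terms in $|\nabla T|^2$ cancel, and we obtain

$$(\Box+\lambda)G\le-(\lambda^2-8)H^2-Y^2+CY+C.\tag{9}$$

Let $Q=G\pm F$, with either sign. Combine (8) and (9), using

$$C\lambda H\le\tfrac12\lambda^2H^2+\tfrac12C^2,\qquad CY\le\tfrac12Y^2+\tfrac12C^2,\qquad \tfrac12\lambda^2-10\ge1.$$

This gives $(\Box+\lambda)Q\le C-H^2-\frac12Y^2$. By (7), $Q^2\le C(1+H^2+Y^2)$. Therefore

$$\Box Q\le C-\lambda Q-cQ^2.\tag{10}$$

**Step 3: the cutoff.** Fix a smooth function $\zeta:B\setminus S'\to[0,1]$ with compact support in $U'$ and $\zeta=1$ on $K'$. Put $\theta=(t-t_0+1)\,\zeta\circ f$, so that $0\le\theta\le1$. On the base we have $i\partial\zeta\wedge\bar\partial\zeta\le C\omega_B$ and $\pm i\partial\bar\partial\zeta\le C\omega_B$. Since $T\le C$, it follows that

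$$|\nabla\theta|^2+|\Box\theta|\le C.$$

Suppose that the maximum of $\theta^4Q$ on $\overline U\times[t_0-1,t_0]$ is positive. At a maximum point $\theta>0$ and $Q>0$, so the point lies in $U\times(t_0-1,t_0]$. There $\theta\nabla Q=-4Q\nabla\theta$, and (10) gives

$$
\begin{aligned}
0\le\Box(\theta^4Q)&=\theta^4\,\Box Q+\big(4\theta\,\Box\theta+20|\nabla\theta|^2\big)\,\theta^2Q\\
&\le C-\lambda\theta^4Q-c(\theta^2Q)^2+C\theta^2Q\\
&\le C-\lambda\theta^4Q.
\end{aligned}
$$

Thus $\theta^4Q\le C/\lambda$ everywhere. The same bound is trivial if the maximum is not positive.

On $K\times\{t_0\}$ we have $\theta=1$. Since $G\ge0$, the two choices of sign give $|F|\le C/\lambda$ there. Hence $|R+m|\le|F|+\lambda^{-4}\le C/\lambda$. ∎

## 4. Proofs of the theorems

It remains to pass from $\varphi-v$ to $u$, and to bound $\varphi-v$ when $S=\emptyset$. Both arguments are standard (compare [To, Lemma 5.11]). We include them for completeness.

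*Proof of Theorem 2.* By (4), $\Box R\ge R^2/n+R$ on $X$. The maximum principle gives $R\ge\min\{-n,\min_XR(0)\}$, so $\partial_tu\le C$ by (3).

Assume $\delta\le1$, put $h=\sqrt\delta$, and fix a point of $\overline U$. Since $u=\partial_t(\varphi-v)+(\varphi-v)$, the mean of $u$ over any interval of length $h$ in $[t_0-2,t_0+1]$ has absolute value at most $2\delta/h+\delta\le3h$. For $t\in[t_0-1,t_0]$, the bound $\partial_tu\le C$ gives

$$\frac1h\int_t^{t+h}u\,ds-Ch\ \le\ u(t)\ \le\ \frac1h\int_{t-h}^tu\,ds+Ch.$$

Therefore $|u|\le C_1\sqrt\delta$ on $\overline U\times[t_0-1,t_0]$, with $C_1$ independent of $\delta$ and $t_0$. Now apply Proposition 3 with $\lambda=(C_1\sqrt\delta)^{-1/5}$, which is at least $5$ if $\delta_0$ is small enough. ∎

*Proof of Theorem 1.* Every compact subset of $X\setminus S$ lies in a set $K$ as above. So the first assertion follows from (A) and Theorem 2.

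Suppose now that $S=\emptyset$. Then $v$ and $\rho$ are smooth on $X$. Put

$$\tilde\omega=e^{-t}\omega_{\rm SRF}+(1-e^{-t})\omega_B,\qquad\psi=\varphi-(1-e^{-t})v-e^{-t}\rho.$$

Then $\omega=\tilde\omega+i\partial\bar\partial\psi$, and (1) becomes

$$\partial_t(e^t\psi)=e^t\log\frac{e^{(n-m)t}\omega^n}{e^v\Omega}.$$

Since $\omega_{\rm SRF}$ is positive on the fibres, $\tilde\omega$ is Kähler for large $t$. By (2) and $\omega_B^{m+1}=0$,

$$e^{(n-m)t}\tilde\omega^n=\big(1+O(e^{-t})\big)e^v\Omega.$$

Let $t$ be large. At a spatial maximum of $\psi$ we have $\omega\le\tilde\omega$, so $\partial_t(e^t\psi)\le C$. At a spatial minimum we have $\omega\ge\tilde\omega>0$, so $\partial_t(e^t\psi)\ge-C$. The maximum principle gives $|e^t\psi|\le C(1+t)$, and hence

$$|\varphi-v|\le C(1+t)e^{-t}.$$

Theorem 2, with $K'=U'=B$ and $\delta=C(1+t_0)e^{-t_0}$, now yields

$$|R+m|\le C(1+t)^{1/10}e^{-t/10}\quad\text{on }X$$

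for all large $t$. Since the flow is smooth on bounded time intervals, this holds for all $t\ge0$ after enlarging $C$. The second assertion follows. ∎
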